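# Analyticity of the Navier–Stokes–Voigt attractor: uniform bounds, the optimal attraction rate, and no-slip boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalantarov, Levant and Titi proved that the attractor of the periodic 3D Navier–Stokes–Voigt equations with analytic forcing consists of analytic functions. We remove the factor $\alpha$ (the regularization length) from their bound on the radius of analyticity. We show that solutions approach a bounded set of analytic functions at the optimal rate $e^{-\nu t/\alpha^2}$. We establish a dissipation range, uniformly in $\alpha$, in terms of the mean dissipation rate. In terms of the pointwise dissipation rate, we reach the Kolmogorov length up to an arbitrarily small loss in the exponent. Finally, we prove analyticity up to a no-slip boundary.

## 1. Introduction

Let $\Omega$ be either $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, with mean-zero fields, or a smooth bounded domain in $\mathbb R^3$, with $u|_{\partial\Omega}=0$. Let $\mathbb P$ be the Leray projector, $A=-\mathbb P\Delta$, and $B(u,v)=\mathbb P(u\cdot\nabla v)$. For $\alpha,\nu>0$ and a time-independent force with $\mathbb Pf\ne0$, the Navier–Stokes–Voigt (NSV) equations are
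$$u_t+\alpha^2Au_t+\nu Au+B(u,u)=\mathbb Pf. \tag{1}$$

Write $\Lambda=A^{1/2}$, $\|\cdot\|$ for the $L^2$ norm, $\|v\|_s=\|\Lambda^sv\|$, and $V=D(\Lambda)$. Let $P_k$ be the spectral projection onto $\{\Lambda\le k\}$, and $Q_k=1-P_k$.

Equation (1) generates a semigroup $S(t)$ on $V$ with a compact global attractor $\mathcal A$ [2]. The attractor is the union of the *complete trajectories*, meaning the solutions defined on $\mathbb R$ and bounded in $V$. The energy inequality
$$\tfrac{d}{dt}\big(\|u\|^2+\alpha^2\|u\|_1^2\big)+\nu\|u\|_1^2\le\nu^{-1}\|\mathbb Pf\|_{-1}^2 \tag{2}$$
shows that on $\mathcal A$
$$\|u\|_1^2\le M_*^2:=\big(1+(\lambda_1\alpha^2)^{-1}\big)\nu^{-2}\|\mathbb Pf\|_{-1}^2,$$
where $\lambda_1$ is the first eigenvalue of $A$. It also shows that the ball of radius $2M_*$ is absorbing.

### Previous results

Kalantarov, Levant and Titi [1] proved that on $\mathbb T^3$, for analytic $f$, every solution satisfies $\|u(t)-v(t)\|_1\to0$ for some $v$ bounded in a space of analytic functions. They state no rate. For band-limited forces and small $\alpha,\nu$, they bound the radius of analyticity on $\mathcal A$ from below by
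$$c\,\alpha\,\nu^3/\epsilon_{\sup},\qquad \epsilon_{\sup}=4\nu M_*^2. \tag{3}$$
This degenerates in two ways as $\alpha\to0$: through the prefactor $\alpha$, and through $\epsilon_{\sup}\sim\alpha^{-2}$.

To my knowledge, this is still the best analyticity result for the NSV attractor. In bounded domains, the attractor is known to be as smooth as the force allows, in the Sobolev or $C^\infty$ sense [2, 3, 4]. Coti Zelati and Gal [3] prove attraction to a bounded subset of $H^2$ with exponent $\nu\lambda_1/(2+2\lambda_1\alpha^2)$. Invariant measures for (1) are studied in [5].

For the Navier–Stokes equations ($\alpha=0$), the following are known.

- Doering and Titi [6] obtain the radius $c\nu^2/\sup\|u\|_1^2$ for regular solutions.
- Henshaw, Kreiss and Reyna [7] and Kukavica [8] relate the smallest scale to $(\nu/\|\nabla u\|_\infty)^{1/2}$.
- Biswas, Jolly, Martinez and Titi [9] improve the exponent of [6] with high probability, assuming the Kolmogorov spectrum.
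- Regular solutions are analytic up to a no-slip boundary [10, 11].

These results use parabolic smoothing, which (1) does not have.

### New results

Constants $c,C$ depend only on $\Omega$ unless stated otherwise. In particular, they do not depend on $\alpha$ or $\nu$. In Theorems 1–3 we take $\Omega=\mathbb T^3$, $f=\mathbb Pf$, and assume that for some $\tau>0$
$$F:=\|e^{\tau\Lambda}f\|_{-1/2}<\infty .$$

**Theorem 1 (radius and optimal rate).** Given $M>0$, put $\rho=\min\{\tau,\ c\nu^2/(M^2+F)\}$.

(a) If a solution satisfies $\|u\|_1\le M$ on $[0,T]$, and $\nu T\ge8\rho^2$, then
$$\Big\|\exp\Big(\min\Big\{\rho\Lambda,\frac{3\nu T}{4\alpha^2}\Big\}\Big)u(T)\Big\|_1\le6(M^2+F)^{1/2}.$$

(b) A complete trajectory with $\|u\|_1\le M$ satisfies $\|e^{\rho\Lambda}u(t)\|_1\le6(M^2+F)^{1/2}$ for all $t$.

(c) Suppose $\|u\|_1\le M$ on $[0,\infty)$, and let $v(t)=P_{4\nu t/(\alpha^2\rho)}u(t)$. Then for $\nu t\ge8\rho^2$,
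$$\|e^{\rho\Lambda/6}v(t)\|_1\le6(M^2+F)^{1/2},\qquad\|u(t)-v(t)\|_1\le C'e^{-\nu t/\alpha^2},$$
where $C'=C'(\alpha,\nu,\tau,M,F)$.

(d) This rate is optimal. For every compact $\mathcal K\subset V$ and all $R,t>0$,
$$\sup_{\|u_0\|_1\le R}\operatorname{dist}_V(S(t)u_0,\mathcal K)\ge Re^{-\nu t/\alpha^2}.$$

Part (c), applied after the solution enters the absorbing ball, contains the main theorem of [1]. Part (b) removes the prefactor $\alpha$ from (3), and replaces $M_*$ by the actual size of the trajectory. For fixed $f$ and $\alpha,\nu\le1$, the unconditional radius improves from $c_f\alpha^3\nu^4$ to $c_f\alpha^2\nu^4$.

The next theorem replaces $\epsilon_{\sup}$ by the mean dissipation rate.

**Theorem 2 (mean dissipation).** Let $\mathfrak m$ be an invariant probability measure on $\mathcal A$, let $\epsilon=\nu\int\|u\|_1^2\,d\mathfrak m$, and let $0<\delta<1$. Put
$$\kappa=\frac1\tau+C\Big(\frac{\epsilon}{\delta\nu^3}+\frac F{\nu^2}\Big).$$
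For all $u$ in a set of measure at least $1-\delta$, and all $k\ge\kappa$,
$$\|Q_ku\|_1\le\nu\kappa^{1/2}\exp\Big(-\max\Big\{\min\Big(\frac k\kappa,\frac1{\alpha^2\kappa^2}\Big),\ \frac12\sqrt{\frac k\kappa}\Big\}\Big). \tag{4}$$

By (2), $\epsilon\le\|f\|_{-1}^2/\nu$. Hence $\kappa$ is bounded **independently of $\alpha$, with no regularity hypothesis**. The bound decays exponentially for $\kappa\le k\le1/(\alpha^2\kappa)$, and at least like a stretched exponential for all $k\geq\kappa$.

**Theorem 3 (Kolmogorov scale).** Let $u$ be a complete trajectory. Put
$$W=\sup_t\|\nabla u(t)\|_{L^\infty},\qquad \ell=\min\{1,\ \tau,\ \nu^{1/2}(W^2+F)^{-1/4}\}.$$
For each $\gamma>0$ there is $c_\gamma>0$, depending only on $\gamma$, such that every $u(t)$ extends holomorphically to $|\operatorname{Im}x|<c_\gamma\ell^{1+\gamma}$. There it satisfies $|\nabla u|\le C\nu\ell^{-2}$.

Here $W<\infty$ by Theorem 1. For large $W$, the length $\ell$ is comparable to the Kolmogorov length of the maximal pointwise dissipation $\nu W^2$. An estimate of Doering–Titi type would give only the radius $c\ell^4$ from these data.

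**Theorem 4 (no-slip boundary).** Let $\Omega$ be a bounded domain with real-analytic boundary. Suppose $f$ extends holomorphically to the complex $\tau$-neighbourhood of $\overline\Omega$, with $|f|\le F$ there. Let $u$ be a complete trajectory with $\|u\|_1\le M$, and put $\rho=\min\{1,\tau,\nu^2/(M^2+F)\}$. Then on $\overline\Omega\times\mathbb R$, for all $j\ge0$ and all multi-indices $\beta$,
$$|\partial_t^j\partial_x^\beta u|\le\frac{C\nu}\rho\; j!\,|\beta|!\,\Big(\frac{C\nu}{\rho^2}\Big)^j\Big(\frac C\rho\Big)^{|\beta|}.$$

Taking $M=M_*$, the whole attractor is uniformly analytic up to the boundary. Every solution is therefore asymptotic to a bounded set of analytic functions.

We do not claim that the radii are optimal, or that $M$ and $W$ stay bounded as $\alpha\to0$.

The proofs build on the Gevrey weights of Foias and Temam [12], the energy estimates of [7], the complex shifts of Grujić and Kukavica [13], and the tangential vector fields of [10, 11]. Two devices replace parabolic smoothing. On the torus, we truncate the Gevrey weight at a height proportional to $\nu t/\alpha^2$. In a bounded domain, we write (1) as a stationary Stokes system with a time-averaged right-hand side.

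## 2. A truncated Gevrey estimate

The substitution $u(x,t)=\nu\tilde u(x,\nu t)$, $f=\nu^2\tilde f$ leaves $\alpha$ unchanged. So **we take $\nu=1$ from now on**. Put
$$J=(1+\alpha^2A)^{-1},\qquad \mathcal L=AJ=\mu(\Lambda),\qquad\mu(k)=\frac{k^2}{1+\alpha^2k^2}.$$
The embeddings $V\subset L^6$ and $D(\Lambda^{1/2})\subset L^3$ give
$$\|B(u,v)\|_{-1/2}\le C\|u\|_1\|v\|_1. \tag{5}$$
Thus (1) is the ordinary differential equation $u_t+\mathcal Lu=J(\mathbb Pf-B(u,u))$ in $V$. Since $k^{3/2}(1+\alpha^2k^2)^{-1}\le\mu(k)^{3/4}$,
$$\|e^{-z\mathcal L}Jg\|_1\le(\operatorname{Re}z)^{-3/4}\|g\|_{-1/2}\qquad(\operatorname{Re}z>0). \tag{6}$$
These facts hold in both geometries, and for complex-valued fields.

Until Section 6 we work on $\mathbb T^3$. If $\phi\ge0$ is nondecreasing and subadditive, then
$$\|e^{\phi(\Lambda)}B(u,u)\|_{-1/2}\le C\|e^{\phi(\Lambda)}u\|_1^2. \tag{7}$$
To see this, let $U_p=e^{\phi(|p|)}|\hat u_p|$. The weighted Fourier coefficient of $B(u,u)$ at $\xi$ is at most $\sum_{p+q=\xi}U_p|q|U_q$. Now apply the product estimate $H^1\cdot L^2\subset H^{-1/2}$ to the scalar functions with coefficients $U_p$ and $|q|U_q$.

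**Proposition 5.** There is an absolute constant $C_*$ with the following property. Let $u$ be a real or complex solution on $[0,T]$, and set
$$D=F+\|u(0)\|_1^2+\min\Big\{\sup_{[0,T]}\|u\|_1^2,\ \frac1{\alpha^2}\int_0^T\|u\|_1^2\,dt\Big\}.$$
If $K\ge\max\{1/\tau,C_*D\}$ and $K^2T\ge8$, then
$$\|e^{\psi(\Lambda)}Q_Ku(T)\|_1\le2D^{1/2},\qquad\text{where }\ \psi(k)=\min\Big\{\frac kK,\frac{3T}{4\alpha^2}\Big\}.$$

*Proof.* For $k\ge K$,
$$\frac{\psi(k)}{T\mu(k)}=\frac{\psi(k)}T\Big(\alpha^2+\frac1{k^2}\Big)\le\frac34+\frac1{TKk}\le\frac78. \tag{8}$$
Let $\phi_t=t\psi/T$ and $y(t)=\|e^{\phi_t(\Lambda)}Q_Ku(t)\|_1$. Since $\psi$ is bounded, $y$ is finite and continuous. The weight $\phi_t$ is nondecreasing and subadditive, and $\phi_t(k)\le k/K$. Hence
$$\|e^{\phi_t(\Lambda)}u\|_1^2\le e^2\|u\|_1^2+y^2,\qquad\|e^{\phi_t(\Lambda)}f\|_{-1/2}\le F.$$
By (8), each weighted mode with $k>K$ is damped at rate at least $\mu(k)/8$. Duhamel's formula and (7) give
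$$y(t)\le\|u(0)\|_1+C\int_0^t\Gamma(t-s)\big(F+\|u(s)\|_1^2+y(s)^2\big)\,ds,$$
where $\Gamma(s)=\sup_{k\ge K}k^{-1/2}\mu(k)e^{-\mu(k)s/8}$.

We bound $\Gamma$ in two ways. First, $\Gamma\le K^{-1/2}\alpha^{-2}$. Second, $\mu(k)/k^2$ is decreasing, so $k^{-1/2}\le K^{-1/2}(\mu(K)/\mu(k))^{1/4}$ for $k\ge K$. As $\mu$ is increasing, it follows that
$$\Gamma(s)\le CK^{-1/2}\mu(K)^{1/4}s^{-3/4}e^{-\mu(K)s/16},\qquad\int_0^\infty\Gamma\le CK^{-1/2}.$$
Either bound may be used on the term $\|u\|_1^2$. Therefore
$$y(t)\le D^{1/2}+CK^{-1/2}\Big(D+\sup_{[0,t]}y^2\Big).$$
For $C_*$ large, $\sup_{[0,t]}y\le3D^{1/2}$ implies $\sup_{[0,t]}y\le2D^{1/2}$. Since $y(0)\le D^{1/2}$, continuity finishes the proof. ∎

## 3. Proof of Theorem 1

**(a)** Apply Proposition 5 with $K=1/\rho$ and $c=1/(2C_*)$, noting that $D\le2(M^2+F)$. The modes $k\le K$ contribute at most $eM$, and $e+2\sqrt2<6$.

**(b)** Apply (a) on $[t-T,t]$ and let $T\to\infty$, using monotone convergence. Note that (a) and (b) also hold for complex solutions and forces.

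**(c)** Put $a=\alpha^{-2}$. If $k\le4at/\rho$, then $\rho k/6\le\min\{\rho k,3at/4\}$. So the bound on $v$ follows from (a).

To estimate $u-v$, use $\mathcal L=a(1-J)$ to write the equation as
$$u_t+au=J\big(au+f-B(u,u)\big). \tag{9}$$
Split $u=g+r$, where $g(t)=P_{3at/(4\rho)}u(t)$. By (a), and trivially for $t\le8\rho^2$,
$$\|e^{\rho\Lambda}g(t)\|_1\le C',\qquad\|r(t)\|_1\le C'e^{-3at/4}\qquad(t\ge0).$$
Fix $T>0$, and set
$$N=4aT/\rho,\qquad\omega(k)=e^{-\frac\rho2(N-k)_+},\qquad z(t)=\|\omega(\Lambda)Q_{N/2}u(t)\|_1.$$
Then $\|\omega(\Lambda)u\|_1\le z+Me^{-aT}$ and $\|\omega(\Lambda)f\|_{-1}\le Fe^{-2aT}$.

We have $B(u,u)=B(g,u)+B(r,g)+B(r,r)$. Since $\omega(|p+q|)\le e^{\rho|p|/2}\omega(|q|)$, Young's convolution inequality gives
$$\big\|\omega(\Lambda)\big(B(g,u)+B(r,g)\big)\big\|\le C\sum_p|p|e^{\rho|p|/2}|\hat g_p|\;\|\omega(\Lambda)u\|_1\le C'\|\omega(\Lambda)u\|_1.$$
By (5), $\|B(r,r)\|_{-1}\le C'e^{-3at/2}$. Moreover,
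$$\|JQ_{N/2}w\|_1\le a\min\{\|w\|_{-1},\ 2\|w\|/N\}.$$
So (9) yields, for $0\le t\le T$,
$$e^{at}z(t)\le M+C'\int_0^te^{as}\Big(\frac{z(s)+e^{-aT}}N+e^{-3as/2}+e^{-2aT}\Big)ds\le C'+\frac{C'}T\int_0^te^{as}z(s)\,ds,$$
with $C'$ independent of $T$. Gronwall's lemma gives $\|Q_Nu(T)\|_1\le z(T)\le C'e^{-aT}$.

**(d)** By (2), (5) and (9), $\|S(t)u_0-e^{-at}u_0\|_{3/2}$ is bounded by a constant $C_R$, uniformly over $\|u_0\|_1\le R$. Choose $u_0=Q_Nu_0$ with $\|u_0\|_1=R$. Applying $Q_N$ gives
$$\operatorname{dist}_V(S(t)u_0,\mathcal K)\ge Re^{-at}-C_RN^{-1/2}-\sup_{w\in\mathcal K}\|Q_Nw\|_1.$$
The last two terms tend to zero as $N\to\infty$. ∎

## 4. Proof of Theorem 2

Since (1) is an ODE in $V$ and $\mathcal A$ is invariant, $S(t)$ is an invertible flow on $\mathcal A$. For $u(0)\in\mathcal A$, define
$$\epsilon^*=\sup_{T>0}\frac1T\int_{-T}^0\|u(s)\|_1^2\,ds.$$
The maximal ergodic inequality for the reversed flow states that $\mathfrak m\{\epsilon^*>\lambda\}\le\epsilon/\lambda$ for $\lambda>0$. Thus $\epsilon^*\le\epsilon/\delta$ with probability at least $1-\delta$.

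Put $G=\epsilon^*+F$. It suffices to prove (4) for $u(0)$ whenever $\kappa\ge\max\{1/\tau,C_1G\}$, with $C_1$ a large absolute constant. Write $x=k/\kappa\ge1$. By the definition of $\epsilon^*$,
$$\text{every interval }[T_0,2T_0]\text{ contains a }T\text{ with }\|u(-T)\|_1^2\le2\epsilon^*. \tag{10}$$

*The exponential bound.* Choose $T$ by (10) with $T_0=8\kappa^{-2}$. By (5) and (6), for $t\in[-T,0]$,
$$\|u(t)\|_1\le(2G)^{1/2}+C\kappa^{-1/2}\Big(G+\sup_{[-T,t]}\|u\|_1^2\Big).$$
For $C_1$ large, continuity gives $\|u\|_1\le2G^{1/2}$ on $[-T,0]$. Proposition 5 then applies on this interval with $K=\kappa$ and $D\le6G$. It gives
$$\|Q_ku(0)\|_1\le5G^{1/2}\exp\big(-\min\{x,(\alpha\kappa)^{-2}\}\big). \tag{11}$$

*The stretched exponential bound.* We claim that
$$\|Q_ku(0)\|_1\le9G^{1/2}e^{-\sqrt x/2}. \tag{12}$$
If $\sqrt x\le(\alpha\kappa)^{-2}$, this follows from (11). Otherwise, choose $T$ by (10) with $T_0=8\alpha^2\sqrt x$, and take $K=\kappa\sqrt x\le k$. Then
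$$K^2T\ge8(\alpha\kappa)^2x^{3/2}\ge8.$$
Using the integral in the definition of $D$ on $[-T,0]$, we get
$$D\le F+2\epsilon^*+16\sqrt x\,\epsilon^*\le18\sqrt x\,G.$$
So $K\ge C_*D$ provided $C_1\ge18C_*$. Also $\psi(k)=\sqrt x$. Proposition 5 gives
$$\|Q_ku(0)\|_1\le9G^{1/2}x^{1/4}e^{-\sqrt x},$$
which implies (12).

If also $C_1\ge81$, then (11) and (12) give (4). ∎

## 5. Proof of Theorem 3

We have $W\le\ell^{-2}$, $F\le\ell^{-4}$ and $\ell\le\min\{1,\tau\}$. Let $r_*$ be the supremum of those $r$ for which $\sup_t\|e^{r\Lambda}u(t)\|_1<\infty$. Theorem 1(b) gives $r_*>0$.

For $|y|<\min\{r_*,\ell/2\}$, the field $u^y=u(\cdot+iy)$ solves (1) with force $f^y=f(\cdot+iy)$. It is bounded in time in every Sobolev space. The function
$$W(r)=\sup_{t,\ |y|\le r}\|\nabla u^y(t)\|_{L^\infty}$$
is continuous on $[0,r_*)$, by Cauchy's estimates.

**Low modes.** Fix $\chi\in C_c^\infty(\mathbb R^3;[0,1])$ equal to $1$ on the unit ball. Let $\chi_N$ be the Fourier multiplier $\chi(\xi/N)$. For $|y|\le1/N$, the functions $\chi(\xi)e^{-Ny\cdot\xi}$ form a bounded subset of $C_c^\infty$, so their kernels are bounded in $L^1$. Rescaling and periodizing gives
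$$\|\chi_N\nabla u^y\|_{L^\infty}\le(C_0-1)\ell^{-2}, \tag{13}$$
with an absolute constant $C_0\ge2$.

**High modes.** Fix an integer $n$ with $\gamma(n-5/2)\ge9/2$. In this step, constants may depend on $n$. Suppose that
$$r<\min\{r_*,\ell/2\},\qquad W(r)\le2C_0\ell^{-2}. \tag{14}$$
Let $z=u^y$ with $|y|\le r$. Since $u$ is real, $\|\operatorname{Im}z\|_{L^\infty}\le rW(r)\le C\ell^{-1}$. Also $\|z\|_1\le C\ell^{-2}$ and $\|f^y\|_{n-1}\le C\ell^{-n-4}$.

We use the standard commutator inequality, which follows from the Leibniz rule and the Gagliardo–Nirenberg inequalities:
$$\|\partial^\beta(z\cdot\nabla z)-z\cdot\nabla\partial^\beta z\|\le C\|\nabla z\|_{L^\infty}\|z\|_n\qquad(|\beta|=n).$$
Transport by the divergence-free field $\operatorname{Re}z$ cancels in the energy estimate. Hence $E=\|z\|_n^2+\alpha^2\|z\|_{n+1}^2$ satisfies
$$\tfrac12E'+\|z\|_{n+1}^2\le C\ell^{-2}\|z\|_n^2+C\big(\ell^{-1}\|z\|_n+\ell^{-n-4}\big)\|z\|_{n+1}.$$
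For every $\eta>0$ we have $\ell^{-1}\|z\|_n\le\eta\|z\|_{n+1}+C_\eta\ell^{-n}\|z\|_1$. It follows that
$$E'+\|z\|_{n+1}^2\le C\ell^{-2n-8}.$$
Now $E$ is bounded on $\mathbb R$, and
$$(1+\alpha^2)\|z\|_n^2\le E\le(1+\alpha^2)\|z\|_{n+1}^2.$$
Gronwall's lemma from time $-\infty$ gives $E\le C(1+\alpha^2)\ell^{-2n-8}$. Thus $\|z\|_n\le C\ell^{-n-4}$, with $C$ independent of $\alpha$.

Take $N=b\ell^{-1-\gamma}$, with $b=b(\gamma)\ge2$ large. By Cauchy–Schwarz and the choice of $n$,
$$\|(1-\chi_N)\nabla z\|_{L^\infty}\le CN^{5/2-n}\ell^{-n-4}\le\ell^{-2}. \tag{15}$$

**Continuation.** For $r<\min\{r_*,1/N\}$, estimates (13) and (15) improve (14) to $W(r)\le C_0\ell^{-2}$. Since $W(0)\le\ell^{-2}$, continuity gives this bound throughout that range.

Suppose $r_*<1/N$. For all $|y|<r_*$ we then have $\|u^y\|_1\le C\ell^{-2}$ and $\|e^{\ell\Lambda/2}f^y\|_{-1/2}\le F$. The complex version of Theorem 1(b) gives $\rho'>0$ and $C''$, independent of $y$ and $t$, such that
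$$|\hat u_\xi(t)|\,e^{-\xi\cdot y+\rho'|\xi|}\le C''.$$
Letting $y\to-r_*\xi/|\xi|$ yields $|\hat u_\xi(t)|\le C''e^{-(r_*+\rho')|\xi|}$. This contradicts the definition of $r_*$. Hence $r_*\ge1/N$, and the theorem holds with $c_\gamma=1/b$. ∎

## 6. Proof of Theorem 4

### 6.1. An estimate for the stationary Stokes system

We use Cattabriga's estimate [14, Ch. I, §2]. For $(U,\Pi)\in H^2\times H^1$,
$$\|U\|_{H^2}+\|\nabla\Pi\|\le C\big(\|-\Delta U+\nabla\Pi\|+\|\operatorname{div}U\|_{H^1}+\|U\|_{H^{3/2}(\partial\Omega)}\big). \tag{16}$$
We also use the associated regularity statement: an $H^m$ force in the no-slip Stokes system gives a solution in $H^{m+2}\times H^{m+1}$, with the corresponding bound.

Let $\varphi$ solve $-\Delta\varphi=1$ with $\varphi|_{\partial\Omega}=0$. It is analytic in a neighbourhood of $\overline\Omega$ [15], and $\nabla\varphi\ne0$ on $\partial\Omega$ by Hopf's lemma. For a parameter $\theta\in(0,1]$, define
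$$Z_j=(e_j\times\nabla\varphi)\cdot\nabla,\qquad Z_{3+j}=\theta\partial_j\qquad(j=1,2,3).$$
The fields $Z_1,Z_2,Z_3$ are tangent to $\partial\Omega$ and span its tangent planes.

For a word $I=(i_1,\dots,i_n)$ in $\{1,\dots,6\}$, let $Z^I=Z_{i_1}\cdots Z_{i_n}$, acting componentwise. Given $(u,q)$ and a constant $K_0\ge1$, put
$$X_n=\max_{|I|=n}\big(\|Z^Iu\|_{H^2}+\|Z^Iq\|_{H^1}\big),\qquad Y_n=\sum_{l=0}^{n-1}\frac{n!}{l!}K_0^{n-l}X_l.$$

**Lemma 6.** There are $\theta,K_0,C$, depending only on $\Omega$, with the following property. Every solution of $-\Delta u+\nabla q=h$, $\operatorname{div}u=0$, $u|_{\partial\Omega}=0$ that is smooth on $\overline\Omega$ satisfies
$$X_n\le C\Big(\max_{|I|=n}\|Z^Ih\|+Y_n\Big)\qquad(n\ge1), \tag{17}$$
$$\max_{|I|=n}\|Z^I\nabla u\|_{H^1}\le C(X_n+Y_n)\qquad(n\ge0). \tag{18}$$

*Proof.* Constants in this proof are independent of $n$ and of $\theta\le1$. For $\mathcal D=\partial_i$ or $\mathcal D=\Delta$, induction gives
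$$Z^I\mathcal D=\sum_{I'\subset I}\mathcal D_{I'}Z^{I\setminus I'}. \tag{19}$$
Here $I'$ runs over the subwords of $I$, indexed by subsets of positions. The operator $\mathcal D_{I'}$ is the iterated commutator of $\mathcal D$ with the fields in $I'$, and $\mathcal D_\emptyset=\mathcal D$.

Commuting an operator with a $Z_j$ does not raise its order, and differentiates its coefficients at most once. The coefficients of the $Z_j$ are holomorphic, and bounded together with two derivatives, in a fixed complex neighbourhood of $\overline\Omega$. Apply Cauchy's estimate on $m=|I'|$ nested neighbourhoods with gaps $c/m$. For $m\geq1$, this bounds the $C^1(\overline\Omega)$ norms of the coefficients of $\mathcal D_{I'}$ by $C(Cm)^m\le CK_0^mm!$, which fixes $K_0$.

There are $\binom nm$ subwords of length $m$, so (19) gives (18). For $|I|=n\ge1$, $U=Z^Iu$ and $\Pi=Z^Iq$, it also gives
$$\|-\Delta U+\nabla\Pi\|\le\|Z^Ih\|+CY_n,\qquad\|\operatorname{div}U\|_{H^1}\le CY_n.$$
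Furthermore, $\|U\|_{H^1}+\|\Pi\|\le CX_{n-1}\le CY_n$.

It remains to estimate the trace of $U$. If all letters of $I$ are tangential, the trace vanishes. Otherwise, we use
$$\|U\|_{H^{3/2}(\partial\Omega)}\le C\|U\|_{H^1}+C\sum_{j\le3}\|Z_jU\|_{H^1}.$$
In this case $Z_jZ^I=\theta Z^{I_1}\partial_iZ^{I_2}$ for some $i$, with $|I_1|+|I_2|=n$. Moving $\partial_i$ to the left by (19) gives $\|Z_jU\|_{H^1}\le C\theta(X_n+Y_n)$.

Now (16) yields
$$X_n\le C\Big(\max_{|I|=n}\|Z^Ih\|+Y_n+\theta X_n\Big).$$
Fix $\theta$ so that $C\theta\le1/2$, and absorb the last term. ∎

### 6.2. Complex time

Let $u$ be as in Theorem 4, so that $M\le\rho^{-1/2}$ and $F\le\rho^{-1}$. For $t_0\in\mathbb R$, consider the map
$$w\mapsto e^{-z\mathcal L}u(t_0)+\int_0^ze^{-(z-s)\mathcal L}J\big(\mathbb Pf-B(w(s),w(s))\big)\,ds,$$
with the integral taken along the segment. It acts on bounded holomorphic functions from the sector $\{0<|z|<8d,\ |\arg z|<\pi/4\}$ to the complexification of $V$. By (5) and (6), it is a contraction of the ball of radius $2\rho^{-1/2}$ when $d=c\rho^2$ with $c$ small.

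By uniqueness, the fixed point equals $u(t_0+z)$ for real $z$. The translated sectors are convex and symmetric about $\mathbb R$, so these extensions agree on overlaps. Thus $u$ extends to a holomorphic solution of (1) on $|\operatorname{Im}t|<4d$. By Cauchy's estimate, on $|\operatorname{Im}t|<3d$,
$$\|u\|_1\le2\rho^{-1/2},\qquad\|u_t\|_1\le C\rho^{-5/2}. \tag{20}$$

### 6.3. Reduction to the Stokes system

Define the time average
$$\mathcal Rg(t)=\int_0^\infty e^{-s}g(t-\alpha^2s)\,ds.$$
It does not increase the supremum of any spatial norm over a horizontal strip. Integration by parts gives $\mathcal R(u+\alpha^2u_t)=u$. Hence
$$Au=\mathcal R\big(\mathbb Pf-B(u,u)-u_t\big). \tag{21}$$

Split $u$ at frequency $1/\rho$, and use (21) on the high modes. With suprema over $|\operatorname{Im}t|<3d$, estimates (5) and (20) give
$$\|u\|_{3/2}\le\rho^{-1/2}\|u\|_1+C\sup\big(F+\|u\|_1^2+\rho^{3/2}\|u_t\|_1\big)\le C\rho^{-1}.$$
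Since $D(\Lambda^{3/2})\subset H^{3/2}$, we obtain $\|u\cdot\nabla u\|\le\|u\|_{L^6}\|\nabla u\|_{L^3}\le C\rho^{-3/2}$. The same splitting now gives
$$\|Au\|\le\rho^{-1}\|u\|_1+C\sup\big(F+\|u\cdot\nabla u\|+\rho\|u_t\|_1\big)\le C\rho^{-3/2}.$$
As $u_t=J(\mathbb Pf-B(u,u)-Au)$, we also have $\|u_t\|\le C\rho^{-3/2}$.

By (21), there is a mean-zero $q$ such that
$$-\Delta u+\nabla q=h:=\mathcal R(f-u\cdot\nabla u-u_t). \tag{22}$$
By (16), $X_0\le H:=C_2\rho^{-3/2}$, where $C_2=C_2(\Omega)\ge1$.

Suppose $u$ is bounded in $H^m$ on a strip, with $m\ge2$. Then it is holomorphic with values in $H^m$. On every narrower strip, $h$ is therefore bounded in $H^{m-1}$, and $(u,q)$ is bounded in $H^{m+1}\times H^m$. By induction, all Sobolev norms of $u$ and $q$ are bounded on $|\operatorname{Im}t|<2d$. So Lemma 6 applies there.

### 6.4. Induction on the number of derivatives

For a small $\eta>0$, let
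$$\Sigma_n=\Big\{|\operatorname{Im}t|<d+\frac d{n+1}\Big\},\qquad w_n=\frac{n!}{(\eta\rho)^n(n+1)^2}.$$
These weights satisfy
$$w_{l-1}\le\frac{4\eta\rho}l\,w_l,\qquad\sum_{l=0}^n\binom nlw_lw_{n-l}\le Cw_n. \tag{23}$$
We claim that, for some $\eta=\eta(\Omega)$,
$$\sup_{\Sigma_n}X_n\le Hw_n\qquad(n\ge0). \tag{24}$$
The case $n=0$ is proved above. Let $n\ge1$, and assume (24) for all smaller indices. Constants below do not depend on $n$ or $\eta$.

Suppose $8K_0\eta\le1$. On $\Sigma_{n-1}$, (23) gives
$$Y_l\le8K_0\eta Hw_l\qquad(l\le n). \tag{25}$$
Combining this with (18), we get, for $|I|=l$,
$$\|Z^I\nabla u\|_{H^1}\le CHw_l\qquad(0\le l\le n-1),$$
$$\|Z^Iu\|_{H^1}+\|Z^I\nabla u\|\le CHw_{l-1}\le C\eta\rho Hw_l\qquad(1\le l\le n). \tag{26}$$
Also $\|u\|_{H^1}\le C\rho H$. Interpolation and Agmon's inequality then give
$$\|Z^I\nabla u\|_{L^3}\le C\rho^{1/2}Hw_l\quad(0\le l\le n-1),\qquad\|u\|_{L^\infty}\le C\rho^{1/2}H.$$

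Now let $|I|=n$. We estimate the three terms in (22) on $\Sigma_n$.

*The nonlinear term.* By the Leibniz rule, (23), and $\rho^{3/2}H=C_2$,
$$\begin{aligned}\|Z^I(u\cdot\nabla u)\|&\le\|u\|_{L^\infty}\|Z^I\nabla u\|+\sum_{\emptyset\ne I'\subset I}\|Z^{I'}u\|_{L^6}\|Z^{I\setminus I'}\nabla u\|_{L^3}\\&\le C\eta\rho^{3/2}H^2w_n\le C\eta Hw_n.\end{aligned}$$

*The time derivative.* On $\Sigma_{n-1}$ we have $\|Z^Iu\|\le CHw_{n-2}$ if $n\ge2$, and $\|Z^Iu\|\le C\rho H$ if $n=1$. In both cases,
$$\|Z^Iu\|\le C\eta\rho^2n^{-2}Hw_n.$$
The distance from $\Sigma_n$ to the complement of $\Sigma_{n-1}$ is $d/(n(n+1))$, and $d=c\rho^2$. Cauchy's estimate gives $\|Z^Iu_t\|\le C\eta Hw_n$ on $\Sigma_n$.

*The force.* Since $\rho\le\min\{1,\tau\}$, Cauchy's estimate on $n$ nested neighbourhoods gives, for small $\eta$,
$$\|Z^If\|\le CF(C/\rho)^nn!\le CH(4C\eta)^nw_n\le C\eta Hw_n.$$

Averaging by $\mathcal R$ preserves these bounds, so $\sup_{\Sigma_n}\|Z^Ih\|\le C\eta Hw_n$. By (17) and (25), $\sup_{\Sigma_n}X_n\le C\eta Hw_n$. Choosing $\eta$ with $C\eta\le1$ proves (24).

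Finally, a derivative $\partial_x^\beta$ of order $n$ equals $\theta^{-n}Z^I$ for some word $I$. By (24), (26) and Agmon's inequality,
$$\|\partial_x^\beta u(t)\|_{L^\infty}\le C\rho^{-1}\,n!\,(\theta\eta\rho)^{-n}\qquad(|\operatorname{Im}t|<d).$$
Cauchy's estimate in $t$ gives the bounds on the mixed derivatives. Restoring $\nu$ completes the proof. ∎
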